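\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ud}{{\: \rm d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

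\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{\Alph{main_theorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Zeros of periodically modulated orthogonal polynomials]
{Zeros of orthogonal polynomials with periodically modulated recurrence coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of \'Swiderski and Trojan on the limit of normalized eigenvalue counting
measures of truncated Jacobi matrices with periodically modulated entries. The three cases with a non-zero limit
follow from a single scalar product formula. Its error terms are under control because ratios of consecutive
orthogonal polynomials preserve the upper half-plane. We need neither Levinson's theorem nor any spectral
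information about the unbounded Jacobi operator. The fourth case is settled by counting dimensions.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

Let $\calA$ be the Jacobi matrix with positive off-diagonal entries $(a_n : n \in \NN_0)$ and real diagonal entries
$(b_n : n \in \NN_0)$, and let $\calA_n$ be its upper left $n \times n$ corner. The eigenvalues of $\calA_n$ are the
zeros of the orthonormal polynomial $p_n$, where
\begin{equation} \label{eq:rec}
	p_0(z) = 1, \qquad p_1(z) = \frac{z-b_0}{a_0}, \qquad
	a_{n-1} p_{n-1}(z) + b_n p_n(z) + a_n p_{n+1}(z) = z p_n(z), \quad n \geq 1.
\end{equation}
Our subject is the behavior of the counting measures
\[
	\nu_n = \sum_{y \in \sigma(\calA_{n+1})} \delta_y.
\]

For convergent, or asymptotically periodic, coefficients the weak limit of $\frac{1}{n+1} \nu_n$ is classical, see
Nevai \cite{Nevai1979} and Geronimo--Van Assche \cite{Geronimo1986}. When the coefficients are unbounded, one may
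contract the zeros before counting them. This is the setting of Kuijlaars--Van Assche \cite{Kuijlaars1999}, and of
the recent elementary treatment by Castillo--Yakubovich \cite{Castillo2026}. One may also leave the zeros in place
and divide $\nu_n$ by some $\rho_n = o(n)$, which leads to limits of infinite mass. Van Assche \cite{VanAssche1985}
did this for Freud-type weights, and \'Swiderski and Trojan \cite{Zeros} did it under hypotheses on the
coefficients alone. Following them, we test against the following functions: we write
$\frac{1}{\rho_n} \nu_n \Rightarrow \nu$ if
\[
	\lim_{n \to \infty} \frac{1}{\rho_n} \int_\RR f \ud \nu_n = \int_\RR f \ud \nu
	\qquad \text{for all continuous $f$ with } \sup_{x \in \RR} (1+x^2) |f(x)| < \infty.
\]

The results of \cite{Zeros} concern a class that goes back to Janas and Naboko \cite{JanasNaboko2002}. Fix
$N$-periodic sequences $(\alpha_n : n \in \ZZ)$ and $(\beta_n : n \in \ZZ)$, the first positive and the second
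real, and put
\[
	\xi_n = \frac{\alpha_{n-1}}{\alpha_n} - \frac{a_{n-1}}{a_n}, \qquad
	\zeta_n = \frac{\beta_n}{\alpha_n} - \frac{b_n}{a_n}.
\]
The matrix $\calA$ is \emph{$N$-periodically modulated} if $a_n \to \infty$, $\xi_n \to 0$ and $\zeta_n \to 0$.
Its $N$-step transfer matrices and their periodic counterparts are
$X_n = B_{n+N-1} \cdots B_{n+1} B_n$ and $\frakX_n = \frakB_{n+N-1} \cdots \frakB_{n+1} \frakB_n$, where
\[
	B_n(z) =
	\begin{pmatrix}
		0 & 1 \\
		-\frac{a_{n-1}}{a_n} & \frac{z-b_n}{a_n}
	\end{pmatrix}, \qquad
	\frakB_n(z) =
	\begin{pmatrix}
		0 & 1 \\
		-\frac{\alpha_{n-1}}{\alpha_n} & \frac{z-\beta_n}{\alpha_n}
	\end{pmatrix}.
\]
We write $\discr X = (\tr X)^2 - 4 \det X$, and $(x_n) \in \calD_1^N$ means that
$\sum_n |x_{n+N} - x_n| < \infty$. There are four theorems, one for each type of the unimodular matrix
$\frakX_0(0) = \frakX_N(0)$. All four are due to \'Swiderski and Trojan \cite{Zeros}, except that
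Theorem~\ref{thm:B} carries an additional regularity hypothesis there.

\begin{main_theorem} \label{thm:A}
	Let $\calA$ be $N$-periodically modulated with $|\tr \frakX_0(0)| < 2$, and let
	\begin{equation} \label{eq:hypA}
		\bigg( \frac{a_{n-1}}{a_n} \bigg), \bigg( \frac{b_n}{a_n} \bigg), \bigg( \frac{1}{a_n} \bigg)
		\in \calD_1^N.
	\end{equation}
	If $\rho_n = \sum_{k=0}^n \alpha_k / a_k$ tends to infinity, then
	\[
		\frac{1}{\rho_n} \nu_n \Rightarrow
		\frac{1}{\pi N} \frac{|\tr \frakX_0'(0)|}{\sqrt{-\discr \frakX_0(0)}} \ud x.
	\]
\end{main_theorem}

\begin{main_theorem} \label{thm:B}
	Let $\calA$ be $N$-periodically modulated with $|\tr \frakX_0(0)| > 2$. Then
	$\sup_n \nu_n([-L, L]) < \infty$ for each $L > 0$. In particular, $\frac{1}{\rho_n} \nu_n \to 0$ vaguely
	whenever $\rho_n \to \infty$.
\end{main_theorem}

\begin{main_theorem} \label{thm:C}
	Let $\calA$ be $N$-periodically modulated with $\frakX_0(0) = \varepsilon \Id$, $\varepsilon \in \{-1,1\}$,
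	and let $(a_n \xi_n)$, $(a_n \zeta_n)$, $(1/a_n) \in \calD_1^N$. Then
	$a_{jN+N-1}^2 \discr X_{jN}$ converges to a quadratic polynomial $h$ whose leading coefficient is negative.
	For $\rho_n = \sum_{k=0}^n \alpha_k / a_k$,
	\[
		\frac{1}{\rho_n} \nu_n \Rightarrow
		\frac{1}{4 \pi N \alpha_{N-1}} \frac{|h'(x)|}{\sqrt{-h(x)}} \ind{\{h < 0\}}(x) \ud x.
	\]
\end{main_theorem}

In the remaining case $\tr \frakX_0(0) = 2 \varepsilon$ with $\varepsilon \in \{-1, 1\}$, but
$\frakX_0(0) \neq \varepsilon \Id$. The hypotheses involve a positive sequence $\gamma_n \to \infty$ such that
\begin{equation} \label{eq:hypD1}
	\bigg( \sqrt{\gamma_n} \Big( \sqrt{\frac{\alpha_{n-1}}{\alpha_n}} - \sqrt{\frac{\gamma_{n-1}}{\gamma_n}} \Big)
	\bigg), \bigg( \frac{1}{\sqrt{\gamma_n}} \bigg) \in \calD_1^N,
	\qquad
	\lim_{n \to \infty} \big( \sqrt{\gamma_{n+N}} - \sqrt{\gamma_n} \big) = 0,
\end{equation}
and the quantity
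\begin{equation} \label{eq:chi}
	\chi_n = \big( 1 - \varepsilon [\frakX_n(0)]_{11} \big) \xi_n - \varepsilon [\frakX_n(0)]_{21} \zeta_n.
\end{equation}

\begin{main_theorem} \label{thm:D}
	Let $\calA$ be $N$-periodically modulated with $\tr \frakX_0(0) = 2\varepsilon$, $\varepsilon \in \{-1,1\}$,
	and $\frakX_0(0) \neq \varepsilon \Id$. Let $\gamma_n \to \infty$ satisfy \eqref{eq:hypD1} and
	\begin{equation} \label{eq:hypD2}
		\big( \sqrt{\gamma_n} \xi_n \big), \big( \sqrt{\gamma_n} \zeta_n \big), \big( \gamma_n / a_n \big),
		\big( \gamma_n \chi_n \big) \in \calD_1^N.
	\end{equation}
	Then $\gamma_{jN+N-1} \discr X_{jN}$ converges to a polynomial $h$ of degree at most one. If $h$ is negative
	somewhere on $\RR$ and $\rho_n = \sum_{k=0}^n \sqrt{\alpha_k \gamma_k} / a_k$ tends to infinity, then
	\[
		\frac{1}{\rho_n} \nu_n \Rightarrow
		\frac{\sqrt{\alpha_{N-1}}}{\pi N} \frac{|\tr \frakX_0'(0)|}{\sqrt{-h(x)}} \ind{\{h < 0\}}(x) \ud x.
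	\]
\end{main_theorem}

The arXiv version of \cite{Zeros} prints \eqref{eq:chi} without the factor $[\frakX_n(0)]_{21}$. This is a
misprint: the factor is present in \cite{Jordan2}, from which the hypothesis is taken, and without it $h$ need not
exist, see Remark~\ref{rem:misprint}.

The proof of Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:D} in \cite{Zeros} goes through strong asymptotics of
$p_n$. For each case separately, the transfer matrices are diagonalized and one eigenvalue is shown to dominate the
other. A uniform Levinson theorem then produces a dominant and a minimal solution, and self-adjointness shows that
$(p_n)$ is not the minimal one. Finally, the limiting measure and its weighted mass are computed, again case by
case. We know of no other proof of these three theorems.

We bypass all of these steps by two observations. First, we pair the vector of two consecutive polynomials with
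a left eigenvector $(m_j, 1)$ of the transfer matrix, chosen so that $\Im m_j \geq c > 0$. The ratio $w_j$ of the
coordinates of that vector lies in the upper half-plane as well. Hence $|m_j + w_j| \geq c$, no cancellation can
occur, and replacing $m_j$ by $m_{j+1}$ changes the logarithm of the pairing by at most $|m_{j+1} - m_j|/c$.
Second, it is enough to do this on one small disc, close to a real point where the limiting matrix has non-real
eigenvalues. There the choice of $m_j$ is immediate, and analytic continuation determines the whole limiting
measure, including its gaps and its behavior at infinity. The outcome is a single criterion,
Theorem~\ref{thm:criterion}, whose hypotheses are checked by multiplying $2 \times 2$ matrices. The strong
asymptotics of \cite{Zeros} are of independent interest, and we do not reprove them.

Several ingredients are borrowed. Pairing with an eigenvector is the device of M\'at\'e, Nevai and Totik
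\cite{MNT1985}, carried over to unbounded coefficients by Aptekarev and Geronimo \cite{Aptekarev2016}, and to
$N$-step transfer matrices in \cite{Slowly}. In \cite{Aptekarev2016} the error is additive and requires a separate
a priori bound on $p_n$, obtained by iteration; here the half-plane property replaces that bound. The use of this
property to control ratios in the study of zeros is standard, see \cite{Kuijlaars1999}. From \cite{Zeros} we keep
the plan of summing logarithmic derivatives of eigenvalues with the Stolz--Ces\`aro theorem, and
Lemma~\ref{lem:measure} is a form of the continuity theorem used in \cite{VanAssche1985, Zeros}. In the proof of
Theorem~\ref{thm:D} we change variables as in \cite{Jordan2}, but by a plain diagonal rescaling that does not
depend on $z$. This removes the distinction between $\gamma_n / a_n \to 0$ and $\gamma_n \asymp a_n$.

Section~\ref{sec:2} contains notation and elementary identities. The criterion is proved in Section~\ref{sec:3},
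and Theorems \ref{thm:A}--\ref{thm:D} in Section~\ref{sec:4}. Apart from textbook analysis, we quote only the
Stieltjes inversion formula and, for Theorem~\ref{thm:B}, the description of the spectrum of a periodic Jacobi
matrix.

\section{Preliminaries} \label{sec:2}

\subsection{Sequences of bounded variation} \label{sec:2.1}
We shall deal with sequences of polynomials of bounded degree, with scalar or $2 \times 2$ matrix coefficients.
They lie in a finite-dimensional space, on which we fix any norm $\|\cdot\|$. Convergence in this norm is the same
as uniform convergence on a disc, and it passes to derivatives. We write $(x_j) \in \calD_1$ if
$\sum_j \|x_{j+1} - x_j\| < \infty$. Thus $(x_n) \in \calD_1^N$ if and only if $(x_{jN+i} : j \in \NN) \in \calD_1$
for every $i$. Sequences in $\calD_1$ converge, and $\calD_1$ is closed under sums, products, and reciprocals of
numerical sequences with non-zero terms and non-zero limit.

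Given a positive sequence $(\delta_j) \in \calD_1$, we write $x_j \in \delta_j \calD_1$ for
$(x_j / \delta_j) \in \calD_1$. For constant matrices $F$ and $G$,
\begin{equation} \label{eq:algebra}
	(F + \delta_j \calD_1)(G + \delta_j \calD_1) \subset FG + \delta_j \calD_1.
\end{equation}

\subsection{The upper half-plane} \label{sec:2.2}
Let $\CC_+ = \{z \in \CC : \Im z > 0\}$. Dividing \eqref{eq:rec} by $p_n$, we see by induction that
\begin{equation} \label{eq:herglotz}
	\frac{p_{n+1}(z)}{p_n(z)} \in \CC_+, \qquad z \in \CC_+, \ n \geq 0.
\end{equation}
The Cauchy transform of a finite measure $\omega$ is $\calC[\omega](z) = \int_\RR (x-z)^{-1} \ud \omega(x)$. In
particular, $\calC[\nu_n] = -p_{n+1}'/p_{n+1}$.

If $\psi$ is holomorphic in a disc $U$, then for $z \in U$ and $r < \dist(z, \partial U)$ its Taylor series gives
$\psi'(z) = \frac{i}{\pi r} \int_0^{2\pi} \Im \psi(z + r e^{i\theta}) e^{-i\theta} \ud \theta$. Taking
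$\psi = \log q$ we get, for every holomorphic $q$ without zeros in $U$ and every continuous branch of its argument,
\begin{equation} \label{eq:arg}
	\bigg| \frac{q'(z)}{q(z)} \bigg| \leq \frac{2}{\dist(z, \partial U)} \sup_U |\arg q|, \qquad z \in U.
\end{equation}

\subsection{Transfer matrices} \label{sec:2.3}
The matrix $X_n$ maps $(p_{n-1}, p_n)^t$ to $(p_{n+N-1}, p_{n+N})^t$, and its determinant $a_{n-1}/a_{n+N-1}$ does
not depend on $z$. Consequently,
\begin{equation} \label{eq:discr}
	(\discr X_n)' = 2 (\tr X_n) (\tr X_n').
\end{equation}
Let $\calA$ be $N$-periodically modulated. Then $B_{jN+i} \to \frakB_i(0)$. Moreover,
$B_n' = \frac{\alpha_n}{a_n} \frakB_n'$, and the ratio of consecutive terms of $(\alpha_n/a_n)$ tends to $1$. Hence,
by the product rule,
\begin{equation} \label{eq:limits}
	\lim_{j \to \infty} X_{jN} = \frakX_0(0), \qquad
	\lim_{j \to \infty} a_{jN+N-1} X_{jN}' = \alpha_{N-1} \frakX_0'(0).
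\end{equation}
Next,
\begin{equation} \label{eq:E}
	B_n(z) = \frakB_n(0) \big( \Id + E_n(z) \big), \qquad
	E_n(z) = -\frac{\alpha_n}{\alpha_{n-1}}
	\begin{pmatrix}
		\xi_n & \zeta_n + \frac{z}{a_n} \\
		0 & 0
	\end{pmatrix}.
\end{equation}
Put $P_0 = \Id$ and $P_i = \frakB_{i-1}(0) \cdots \frakB_0(0)$. Then $P_i \frakX_0(0) P_i^{-1} = \frakX_i(0)$, and
since $\frakB_i(0) = P_{i+1} P_i^{-1}$,
\begin{equation} \label{eq:factor}
	X_{jN} = \frakX_0(0) \big( \Id + P_{N-1}^{-1} E_{jN+N-1} P_{N-1} \big) \cdots
	\big( \Id + P_0^{-1} E_{jN} P_0 \big).
\end{equation}

\section{Convergence of the counting measures} \label{sec:3}

\subsection{From a disc to the real line} \label{sec:3.1}

\begin{lemma} \label{lem:measure}
	Let $\varphi$ be a rational function with real coefficients, bounded at infinity and without multiple poles.
	Let $(\omega_n)$ be finite positive measures on $\RR$. Suppose that on some disc $U \subset \CC_+$ the
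	functions $\calC[\omega_n]$ converge pointwise to a holomorphic function $g$ with $g^2 = \varphi$. Then
	\[
		\omega_n \Rightarrow \frac{1}{\pi} \sqrt{\max\{-\varphi(x), 0\}} \ud x.
	\]
\end{lemma}
\begin{proof}
	Regard $\ud \tau_n = (1+x^2)^{-1} \ud \omega_n$ as measures on the compact space $\RR \cup \{\infty\}$. For
	$z \in \CC_+$ we have
	\[
		\Im \calC[\omega_n](z) = \int \Im \frac{1+xz}{x-z} \ud \tau_n(x),
	\]
	and the integrand is positive and continuous on that space. Taking $z \in U$, we see that the masses of
	$\tau_n$ are bounded. Let $\tau$ be a weak limit point of $(\tau_n)$, and set
	$G(z) = \int \frac{1+xz}{x-z} \ud \tau(x)$. Then $\Im G = \Im g$ on $U$. After adding a real constant to $G$ we
	have $G = g$ on $U$, and so $G^2 = \varphi$ on $\CC_+$.

	The measure $\tau$ is recovered from $G$ in the usual way (see \cite[Appendix B]{Teschl2000}):
	$\tau(\{\infty\})$ is the limit of $\Im G(iy)/y$ as $y \to \infty$, and $(1+x^2) \ud \tau$ is the vague limit
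	on $\RR$ of $\frac{1}{\pi} \Im G(x+iy) \ud x$ as $y \downarrow 0$. Since $\varphi$ is bounded at infinity,
	$\tau(\{\infty\}) = 0$. Since $\Im G \geq 0$, we have $\Im G = \sqrt{(|\varphi| - \Re \varphi)/2}$. Thus
	$\Im G(x+iy)$ tends to $\sqrt{\max\{-\varphi(x), 0\}}$ for all but finitely many $x$, and it is dominated by
	$C (1 + \sum_\ell |x - x_\ell|^{-1/2})$, where $x_\ell$ are the real parts of the poles of $\varphi$. Hence,
	\[
		(1+x^2) \ud \tau = \frac{1}{\pi} \sqrt{\max\{-\varphi(x), 0\}} \ud x.
	\]
	The limit point is therefore unique, and $\tau_n \to \tau$ weakly. For a test function $f$, the function
	$(1+x^2) f(x)$ is bounded, and continuous outside the $\tau$-null set $\{\infty\}$. So its integrals with
	respect to $\tau_n$ converge to its integral with respect to $\tau$.
\end{proof}

\subsection{The criterion} \label{sec:3.2}
In this section $\calA$ is an arbitrary Jacobi matrix and $N \geq 1$.

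\begin{theorem} \label{thm:criterion}
	Let $(\sigma_k)$ be a bounded positive sequence such that $\sigma_{k+1}/\sigma_k \to 1$ and
	$\rho_n = \sum_{k=0}^n \sigma_k \to \infty$. Let $\varepsilon \in \RR$, let $\delta_j > 0$, and let $Z_j$ be
	constant real matrices with positive determinants. Define $R_j$ by
	\begin{equation} \label{eq:R}
		Z_{j+1}^{-1} X_{jN}(z) Z_j = \varepsilon \Id + \delta_j R_j(z), \qquad j \geq 1.
	\end{equation}
	Assume that
	\begin{enumerate}[label=\rm (\alph*), ref=\alph*]
		\item \label{en:a}
		$R_j$ converges to some $R$, and $\sum_{j < k} \|R_{j+1} - R_j\| = o(\rho_{kN})$; both hold if
		$(R_j) \in \calD_1$;
		\item \label{en:b}
		$\tr R_j' / \sigma_{jN+N-1}$ converges to a polynomial $t$;
		\item \label{en:c}
		$h = \discr R$ is negative at some $x_0 \in \RR$, and $t^2/h$ is bounded at infinity and has no multiple
		poles.
	\end{enumerate}
	Then
	\[
		\frac{1}{\rho_n} \nu_n \Rightarrow \frac{1}{\pi N} \frac{|t(x)|}{\sqrt{-h(x)}} \ind{\{h < 0\}}(x) \ud x.
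	\]
\end{theorem}
\begin{proof}
	\emph{Step 1: an eigenvector.} The real matrix $R(x_0)$ has negative discriminant, so $[R(x_0)]_{12} \neq 0$.
	For complex matrices $Q$ close to $R(x_0)$ put
	\[
		s(Q) = \pm i \sqrt{-\discr Q}, \qquad m(Q) = \frac{[Q]_{11} - [Q]_{22} + s(Q)}{2 [Q]_{12}},
	\]
	where the square root is principal and $\pm$ is the sign of $[R(x_0)]_{12}$. The row $(m(Q), 1)$ is a left
	eigenvector of $Q$ with the eigenvalue $\frac{1}{2}(\tr Q + s(Q))$, and $\Im m(R(x_0)) > 0$. On a small ball
	$\calB$ centered at $R(x_0)$ the functions $s$ and $m$ are holomorphic, $s \neq 0$, $m$ is Lipschitz, and
	$\Im m \geq c > 0$. Choose a disc $U \subset \CC_+$ near $x_0$, and $M \geq 1$, such that $R$ and all $R_j$ with
	$j \geq M$ map $U$ into $\calB$. From now on we work on $U$, with $s_j = s(R_j)$ and $m_j = m(R_j)$.

	The row $(m_j, 1)$ is a left eigenvector of the matrix \eqref{eq:R} with the eigenvalue
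	$\lambda_j = \varepsilon + \frac{1}{2} \delta_j (\tr R_j + s_j)$. The other eigenvalue is
	$\lambda_j - \delta_j s_j$, and the product $\Delta_j$ of the two is a non-zero constant. Differentiating the
	trace $\lambda_j + \Delta_j/\lambda_j$ we get
	$\delta_j \tr R_j' = (\lambda_j - \Delta_j/\lambda_j) \lambda_j'/\lambda_j$, that is
	\begin{equation} \label{eq:lambda}
		\frac{\lambda_j'}{\lambda_j} = \frac{\tr R_j'}{s_j}.
	\end{equation}

	\emph{Step 2: a product formula.} Let
	\[
		\begin{pmatrix} u_j \\ v_j \end{pmatrix} = Z_j^{-1} \begin{pmatrix} p_{jN-1} \\ p_{jN} \end{pmatrix},
		\qquad w_j = \frac{v_j}{u_j}, \qquad
		\phi_j = m_j u_j + v_j = u_j (m_j + w_j).
	\]
	Since $Z_j$ is real with positive determinant, \eqref{eq:herglotz} gives $u_j \neq 0$ and $w_j \in \CC_+$.
	The matrix \eqref{eq:R} maps $(u_j, v_j)^t$ to $(u_{j+1}, v_{j+1})^t$, so
	$u_{j+1} (m_j + w_{j+1}) = \lambda_j \phi_j$. Therefore,
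	\begin{equation} \label{eq:product}
		\phi_k = \phi_M \prod_{j=M}^{k-1} \lambda_j q_j, \qquad \text{where} \quad
		q_j = \frac{m_{j+1} + w_{j+1}}{m_j + w_{j+1}}.
	\end{equation}
	The numerator and the denominator of $q_j$ lie in the half-plane $\{\Im w \geq c\}$, on which $\Log$ is
	Lipschitz with constant $1/c$. Thus
	\begin{equation} \label{eq:q}
		|\arg q_j| \leq \frac{1}{c} |m_{j+1} - m_j| \leq C \|R_{j+1} - R_j\|.
	\end{equation}

	\emph{Step 3: logarithmic derivatives.} Let $n \geq MN$ and $k = \lfloor n/N \rfloor$. In the identity
	\[
		\frac{\phi_k}{p_{n+1}} = (m_k + w_k) \cdot \frac{u_k}{p_{kN-1}} \cdot
		\prod_{\ell = kN-1}^{n} \frac{p_\ell}{p_{\ell+1}}
	\]
	each of the at most $N+3$ factors either is a non-zero constant or takes all its values in one of the
	half-planes $\pm \CC_+$. Hence, $|\arg (\phi_k/p_{n+1})| \leq (N+3)\pi$. Fix $z \in U$ and take the logarithmic
	derivative of \eqref{eq:product}. Using \eqref{eq:lambda}, and applying \eqref{eq:arg} to $\phi_k/p_{n+1}$ and
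	to each $q_j$, we obtain
	\[
		\frac{p_{n+1}'(z)}{p_{n+1}(z)} = \sum_{j=M}^{k-1} \frac{\tr R_j'(z)}{s_j(z)}
		+ \calO \bigg( 1 + \sum_{j=M}^{k-1} \|R_{j+1} - R_j\| \bigg).
	\]
	By \eqref{en:a} the error is $o(\rho_n)$. The assumptions on $(\sigma_k)$ give
	$\rho_n^{-1} \sum_{j=M}^{k-1} \sigma_{jN+N-1} \to 1/N$. So by \eqref{en:b} and the Stolz--Ces\`aro theorem,
	\begin{equation} \label{eq:cauchy}
		\lim_{n \to \infty} \calC \big[ \tfrac{1}{\rho_n} \nu_n \big](z) = -\frac{t(z)}{N s(R(z))},
		\qquad z \in U.
	\end{equation}
	The square of the right-hand side is $t^2/(N^2 h)$, and Lemma~\ref{lem:measure} finishes the proof.
\end{proof}

\section{Periodic modulations} \label{sec:4}
We label the cases as in \cite{Zeros}.

\subsection{Case I: $|\tr \frakX_0(0)| < 2$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	Apply Theorem~\ref{thm:criterion} with $\sigma_k = \alpha_k/a_k$, $Z_j = \Id$, $\varepsilon = 0$ and
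	$\delta_j = 1$, so that $R_j = X_{jN}$. By \eqref{eq:hypA} we have $(R_j) \in \calD_1$. By \eqref{eq:limits}
	both $h = \discr \frakX_0(0) < 0$ and $t = \tr \frakX_0'(0)$ are constant.
\end{proof}

\begin{remark}
	The same proof works if \eqref{eq:hypA} is weakened to
	\[
		\sum_{k=1}^n \big( |\xi_{k+N} - \xi_k| + |\zeta_{k+N} - \zeta_k| \big) = o(\rho_n).
	\]
	Indeed, $|1/a_{k+N} - 1/a_k| = o(1/a_k)$ for every periodic modulation, so \eqref{en:a} still holds.
\end{remark}

\subsection{Case II(a): $\frakX_0(0) = \varepsilon \Id$}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	Take $\sigma_k = \alpha_k/a_k$, $Z_j = \Id$ and $\delta_j = 1/a_{jN+N-1}$. Since
	$a_n \xi_n = \alpha_{n-1} (a_n/\alpha_n - a_{n-1}/\alpha_{n-1})$ is bounded, $a_n = \calO(n)$, and so
	$\rho_n \to \infty$. The sequence $\xi_n = (a_n \xi_n)/a_n$ belongs to $\calD_1^N$, hence so does
	$a_{n-1}/a_n$. Thus for $0 \leq i < N$ we have $1/a_{jN+i} \in \delta_j \calD_1$, and therefore
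	$E_{jN+i} \in \delta_j \calD_1$. By \eqref{eq:factor} and \eqref{eq:algebra}, $(R_j) \in \calD_1$. Adding a
	multiple of $\Id$ does not change the discriminant, so
	\[
		\delta_j^{-2} \discr X_{jN} = \discr R_j \to \discr R = h.
	\]

	By \eqref{eq:limits}, $R' = \alpha_{N-1} \frakX_0'(0)$. Hence $\deg h \leq 2$, and the coefficient of $z^2$ in
	$h$ is the discriminant of $\alpha_{N-1} \frakX_0'(0)$. Let $(c_i, d_i)$ be the second row of $P_i$. We
	differentiate \eqref{eq:factor} for the periodic parameters $a_n = \alpha_n$, $b_n = \beta_n$, and use
	$\det P_i = \alpha_{N-1}/\alpha_{i-1}$, to get
	\[
		\alpha_{N-1} \frakX_0'(0) = -\varepsilon \sum_{i=0}^{N-1}
		\begin{pmatrix}
			c_i d_i & d_i^2 \\
			-c_i^2 & -c_i d_i
		\end{pmatrix}.
	\]
	The discriminant of this matrix is $4 (\sum c_i d_i)^2 - 4 (\sum c_i^2)(\sum d_i^2)$. It is negative by the
	Cauchy--Schwarz inequality, because $(c_0, d_0) = (0, 1)$ and $c_1 \neq 0$; here $N \geq 2$, as
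	$\frakB_0(0) \neq \varepsilon \Id$.

	Finally, \eqref{eq:discr} reads $(\discr R_j)' = 2 (\tr X_{jN}) (\tr R_j') / \delta_j$. This gives
	\eqref{en:b} with $t = \varepsilon h' / (4 \alpha_{N-1})$. Since $h$ is quadratic with negative leading
	coefficient, \eqref{en:c} holds too: if $h$ has a double root, then $t^2/h$ is constant. It remains to apply
	Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Case II(b): $\frakX_0(0)$ is similar to a Jordan block}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
	Put $\kappa_n = \sqrt{\gamma_n/\alpha_n}$. The first sequence in \eqref{eq:hypD1} equals
	$\sqrt{\alpha_{n-1}} (\kappa_n - \kappa_{n-1})$, so $(\kappa_n - \kappa_{n-1})$ and $(1/\kappa_n)$ belong to
	$\calD_1^N$. Hence $\kappa_{n-1}/\kappa_n$ belongs to $\calD_1^N$ and tends to $1$. It follows that
	\[
		\sigma_n = \frac{\sqrt{\alpha_n \gamma_n}}{a_n} = \kappa_n \frac{\alpha_n}{a_n}
		= \frac{1}{\kappa_n} \frac{\gamma_n}{a_n}
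	\]
	is bounded and $\sigma_{n+1}/\sigma_n \to 1$. Set
	\[
		\delta_j = \frac{1}{\sqrt{\gamma_{jN+N-1}}}, \qquad
		\theta_j = \frac{1}{\delta_{j+1}} - \frac{1}{\delta_j}.
	\]
	Then $(\delta_j), (\theta_j) \in \calD_1$, both tend to $0$, and
	$\gamma_{jN+i}^{-1/2} \in \delta_j \calD_1$ for $0 \leq i < N$. Thus \eqref{eq:hypD2} gives
	\begin{equation} \label{eq:orders}
		E_{jN+i} \in \delta_j \calD_1, \qquad \chi_{jN+i}, \ 1/a_{jN+i} \in \delta_j^2 \calD_1.
	\end{equation}

	Write $\frakX_0(0) = \varepsilon (\Id + \frakN)$, where $\frakN \neq 0$ is nilpotent. Multiplying out
	\eqref{eq:factor} we get
	\[
		X_{jN} = \varepsilon (\Id + \frakN)(\Id + H_j), \qquad
		H_j \in \sum_{i=0}^{N-1} P_i^{-1} E_{jN+i} P_i + \delta_j^2 \calD_1 \subset \delta_j \calD_1.
	\]
	For $n = jN+i$ we have $P_i \frakN P_i^{-1} = \varepsilon \frakX_n(0) - \Id$, so by \eqref{eq:E} and
	\eqref{eq:chi},
	\[
		\tr \big( \frakN P_i^{-1} E_n P_i \big)
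		= \frac{\alpha_n}{\alpha_{n-1}} \Big( \chi_n - \varepsilon [\frakX_n(0)]_{21} \frac{z}{a_n} \Big).
	\]
	In view of \eqref{eq:orders}, $\tr (\frakN H_j) \in \delta_j^2 \calD_1$.

	Choose a real matrix $T$ with $\det T > 0$ such that
	$T^{-1} \frakN T = \pm \left( \begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix} \right)$, and put
	\[
		Z_j = T \diag(1, \delta_j).
	\]
	Conjugation by $\diag(1, \delta_j)$ multiplies the upper right entry by $\delta_j$ and divides the lower left
	entry by $\delta_j$. Since $[T^{-1} H_j T]_{21} = \pm \tr (\frakN H_j)$, both $Z_j^{-1} \frakN Z_j$ and
	$Z_j^{-1} H_j Z_j$ lie in $\delta_j \calD_1$. By \eqref{eq:algebra},
	\[
		Z_j^{-1} X_{jN} Z_j = \varepsilon \Id + \delta_j \tilde{R}_j, \qquad (\tilde{R}_j) \in \calD_1.
	\]
	Moreover, $Z_{j+1}^{-1} Z_j = \Id + \delta_j \diag(0, \theta_j)$. Therefore, \eqref{eq:R} holds with
	\[
		R_j = \tilde{R}_j + \diag(0, \theta_j) \big( \varepsilon \Id + \delta_j \tilde{R}_j \big).
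	\]
	So $(R_j) \in \calD_1$, and it has the same limit $R$ as $(\tilde{R}_j)$. In particular,
	\[
		\gamma_{jN+N-1} \discr X_{jN} = \discr \tilde{R}_j \to \discr R = h.
	\]
	By \eqref{eq:discr} and \eqref{eq:limits},
	$h' = 4 \varepsilon \alpha_{N-1} \tr \frakX_0'(0) \lim_j (\gamma_{jN+N-1}/a_{jN+N-1})$ is constant, so
	$\deg h \leq 1$. Finally, $Z_j Z_{j+1}^{-1} \to \Id$, and \eqref{eq:limits} yields
	\[
		\frac{\tr R_j'}{\sigma_{jN+N-1}}
		= \frac{a_{jN+N-1}}{\sqrt{\alpha_{N-1}}} \tr \big( X_{jN}' Z_j Z_{j+1}^{-1} \big)
		\to \sqrt{\alpha_{N-1}} \tr \frakX_0'(0).
	\]
	Thus $t$ is constant. If $h$ is negative somewhere and $\rho_n \to \infty$, then all hypotheses of
	Theorem~\ref{thm:criterion} are met.
\end{proof}

\begin{remark} \label{rem:misprint}
	Let $N = 1$, $\alpha_n \equiv 1$, $\beta_n \equiv -2$ and $\gamma_n = n+1$. Define the Jacobi parameters by
	$a_0 = 1$, $b_0 = 0$ and $\xi_n = \zeta_n = (n+1)^{-1/2}$ for $n \geq 1$. If the factor $[\frakX_n(0)]_{21} = -1$
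	is left out of \eqref{eq:chi}, then $\chi_n \equiv 0$, and \eqref{eq:hypD1} and \eqref{eq:hypD2} hold. However,
	$\gamma_n \discr X_n(0) = 8 \sqrt{n+1} + 1$ diverges.
\end{remark}

\begin{remark}
	In \cite{Zeros} the limits in Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:D} are also obtained for the
	measures $\ud \eta_n = \sum_{k=0}^n p_k^2 \ud \breve{\mu}$, where $\breve{\mu}$ is the spectral measure, at the
	first basis vector, of a self-adjoint realization $\breve{A}$ of $\calA$. This follows here too, by the
	argument of \cite{Geronimo1988}. Deleting the two entries $a_n$ is a perturbation of $\breve{A}$ of rank two
	which splits off $\calA_{n+1}$. The difference of the resolvents has rank at most $2$ and norm at most
	$2/\Im z$. Summing its first $n+1$ diagonal entries gives $|\calC[\eta_n](z) - \calC[\nu_n](z)| \leq 4/\Im z$.
	Hence \eqref{eq:cauchy} holds for $\eta_n$, and Lemma~\ref{lem:measure} applies.
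\end{remark}

\subsection{Case III: $|\tr \frakX_0(0)| > 2$}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	Let $\frakA$ be the Jacobi operator on $\ell^2(\ZZ)$ with the parameters $(\alpha_n)$ and $(\beta_n)$. Its
	spectrum is $\{x \in \RR : |\tr \frakX_0(x)| \leq 2\}$, see \cite[Chapter 7]{Teschl2000}. Hence, there is $c > 0$
	such that $\|\frakA u\| \geq c \|u\|$ for all $u$. Choose $M \geq 1$ so that $L \alpha_k / a_k$,
	$\alpha_k |\xi_k|$ and $\alpha_k |\zeta_k|$ are at most $c/4$ for $k \geq M$.

	Suppose that $\nu_n([-L, L]) > M+2$. Then the span of the eigenvectors of $\calA_{n+1}$ with eigenvalues in
	$[-L, L]$ contains a vector $u \neq 0$ with $u_0 = \ldots = u_M = u_n = 0$. Extend it by zero to $\ZZ$. We have
	\[
		(\frakA u)_k = \frac{\alpha_k}{a_k} (\calA_{n+1} u)_k + \alpha_k \xi_k u_{k-1} + \alpha_k \zeta_k u_k,
		\qquad M \leq k \leq n,
	\]
	and $(\frakA u)_k = 0$ for all other $k$. Since $\|\calA_{n+1} u\| \leq L \|u\|$, we get
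	$\|\frakA u\| \leq \frac{3}{4} c \|u\|$, a contradiction.
\end{proof}

\end{document}
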